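# Fully complete models of multiplicative-additive linear logic by double glueing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schalk and Steele proved that double glueing turns every "feebly fully complete" compact closed category with biproducts into a fully complete model of unit-free multiplicative linear logic. They asked for an equally general theorem for the multiplicative-additive fragment and Hughes–van Glabbeek proof nets. We prove such a theorem, using tight double glueing in all finite arities. Our hypothesis is strictly weaker than theirs, and it is necessary and sufficient both for our construction and for theirs. We also give a counterexample to the published full completeness theorem for double-glued hypercoherences.

## 1. Introduction

MLL⁻ and MALL⁻ denote multiplicative and multiplicative-additive linear logic, without units and without Mix. In a model, a *transformation of type F* is a dinatural transformation from the constant functor at the tensor unit to the functor defined by the formula F. The model is *fully complete* [1] if every transformation is the denotation of a proof.

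Throughout, C is a compact closed category with finite biproducts and tensor unit I. Its commutative semiring of scalars is S = C(I,I). We assume 0 ≠ 1 in S.

### Previous results

Let G be the Hyland–Tan double glueing construction [19]. Call C *feebly fully complete* if every transformation of MLL⁻ type in C is an S-linear combination of proof structures. The best general result we know is the following, which extends work of Loader [12] and Tan [19].

**Theorem SS** (Schalk and Steele [17]). *If C is feebly fully complete, then GC is fully complete for MLL⁻.*

Schalk and Steele note that G cannot do the same for MALL⁻. In their conclusion they ask for a MALL⁻ theorem of the same generality, and for one based on the proof nets of Hughes and van Glabbeek [10].

The known full completeness theorems with additives concern particular models:

- concurrent games (Abramsky and Melliès [2]);
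- asynchronous games (Melliès [13]);
- double-glued hypercoherences (Blute, Hamano and Scott [3]; but see Theorem 2).

Girard [8] and Bucciarelli and Ehrhard [4] prove denotational completeness results for models parametrised by monoids or phase spaces. The recent papers [6, 21] treat particular models of the multiplicative fragment.

### New results

Let Zₙ be the set of natural endomorphisms of the functor (A₁,…,Aₙ) ↦ A₁⊗⋯⊗Aₙ from Cⁿ to C. For t ∈ Zₙ, let t_I ∈ S be its component at (I,…,I).

**Definition.** C is *unit-determined* if, for all n ≥ 1 and t ∈ Zₙ, t_I = 0 implies t = 0, and t_I = 1 implies t = id.

In Section 2 we define, without reference to syntax, a *-autonomous category LC with finite products. It combines the tight double glueings of the finite powers of C over all sets of 0–1 vectors.

**Theorem 1.** *The following are equivalent.*

- (a) *C is unit-determined.*
- (b) *GC is fully complete for MLL⁻.*
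- (c) *LC is fully complete for MLL⁻.*
- (d) *LC is fully complete for MALL⁻.*

*When they hold, the transformations of any MALL⁻ type F in LC are in bijection with the cut-free Hughes–van Glabbeek proof nets on F.*

Every feebly fully complete category is unit-determined, and the converse fails (Proposition 11). So (a)⇔(b) replaces the hypothesis of Theorem SS by the optimal one, and (a)⇒(d) answers the question of Schalk and Steele. The theorem applies to sets and relations, to finite-dimensional vector spaces over any field, and to matrices over any nontrivial commutative semiring.

The route to MALL⁻ proposed in [17] was to generalise the category G(HCoh) of double-glued hypercoherences. That category is itself not fully complete.

**Theorem 2.** *In G(HCoh) there is a transformation of MALL⁻ type that is not the denotation of a proof.*

This contradicts the main theorem of [3]. We verify the counterexample directly and have not located the failing step in [3]. Theorem 1 does not depend on Theorem 2.

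### Sources of ideas

Tight focused orthogonality is due to Hyland and Schalk [11]. Relations of all finite arities were used to study sequentiality by Sieber [18]. Lemma 4 is a polarisation argument in the spirit of Cockett, Hyland and Soloviev [5]. Lemma 5 uses Loader's totality [12], and Lemma 6 adapts Retoré's semantic test for acyclicity [16]. Section 6 follows Okada's phase-semantic method [14], with indexed families as in [4].

The new ingredients are Lemmas 7–9. They show that linear use of formulas can be tested with the idempotent scalars 0 and 1 alone, and that passing this test forces sequentialisability.

## 2. Definitions

### Proof nets

Formulas are built from literals α, α^⊥ using the multiplicatives ⊗, ⅋ and the additives &, ⊕. We view a formula F as a tree with vertex set V and root r.

- A *resolution* is obtained by deleting one of the two child subtrees of each additive vertex.
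- A *link* is a pair of leaves with dual labels.
- A *linking* λ is a set of disjoint links whose union is the set of leaves of a resolution. We write res(λ) for the vertex set of that resolution.
- A *valuation* ρ chooses a child ρ(w) of every &-vertex w of F. The linking λ *lies on* ρ if ρ(w) ∈ res(λ) for every &-vertex w ∈ res(λ).
- A *switching* of λ is a graph on res(λ) consisting of the links and the tree edges, with one child edge of each ⅋-vertex removed. The linking λ is *acyclic* if all its switchings are forests.

Proofs are cut-free with atomic axioms, which does not restrict their denotations. We regard the sequents in a proof of F as subsets of V. A *slice* of a proof π is obtained by keeping one premise of each &-rule. The axioms of a slice form a linking, and distinct slices give distinct linkings. Let θ_π be the set of these linkings.

We call the sets θ_π *nets*. They are exactly the cut-free proof nets of [10], by the sequentialisation theorem of that paper. Two proofs have the same net exactly when they differ by rule commutations [9].

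### The construction G

An object of GC is a triple (A,U,X), with a set U of *values* I → A and a set X of *covalues* A → ⊥. In the compact closed case we identify ⊥ with I. Morphisms are the maps of C that preserve values under postcomposition and covalues under precomposition. Morphisms from the tensor unit are exactly the values.

Negation swaps values and covalues. The values of A⊗B are the maps u⊗v, for values u and v. Its covalues are the maps z such that z(u⊗–) and z(–⊗v) are covalues for all values u and v. The values of A&B are the pairs of values. Its covalues are the covalues of A or of B composed with the corresponding projection. The connectives ⅋ and ⊕ are defined by duality. These definitions make sense over any *-autonomous category with products.

### The construction L

We use the canonical identifications A** = A, (A⊗B)* = A*⊗B* and C(I,A*) = C(A,I).

A *pole* is a set K = {1,…,k}, with k ≥ 1, together with a subset E ⊆ {0,1}^K ⊆ S^K. We freely use other nonempty finite index sets. For u ∈ C(I,A)^K and x ∈ C(A,I)^K, put

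⟨u,x⟩ = (xᵢ∘uᵢ)_{i∈K} ∈ S^K, and write u ⊥ x if ⟨u,x⟩ ∈ E.

A set U is *closed* if U = U^⊥⊥. All operations on K-tuples are coordinatewise.

An object of **LC** is an object A of C together with a closed set U_A ⊆ C(I,A)^K for every pole. A morphism A → B is a map f of C such that f∘U_A ⊆ U_B for every pole. The connectives are those of C on underlying objects, and at each pole they are given by

- U_I = {(1,…,1)}^⊥⊥ and U_{A^⊥} = (U_A)^⊥;
- U_{A⊗B} = {u⊗v : u ∈ U_A, v ∈ U_B}^⊥⊥;
- U_{A⅋B} = {x⊗y : x ∈ (U_A)^⊥, y ∈ (U_B)^⊥}^⊥;
- U_{A&B} = U_A × U_B;
- U_{A⊕B} = ((U_A × {0}) ∪ ({0} × U_B))^⊥⊥.

This makes LC a *-autonomous category with finite products. We recall the standard verification from [11].

Since ⟨fu,y⟩ = ⟨u,yf⟩, the preimage of a closed set under a K-tuple of maps is closed. Applying this to –⊗v and u⊗– gives (P^⊥⊥ ⊗ Q^⊥⊥)^⊥⊥ = (P⊗Q)^⊥⊥ for all sets P, Q. Hence the symmetric monoidal structure lifts.

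A map f: A⊗B → D^⊥ is a morphism exactly when ⟨f(u⊗v),w⟩ ∈ E for all poles and all u ∈ U_A, v ∈ U_B, w ∈ U_D. The same condition says that its transpose A → (B⊗D)^⊥ is a morphism. This gives *-autonomy. Finally, U_A × U_B is an intersection of two preimages of closed sets, so it is closed and gives the product. The zero object gives the terminal object.

The forgetful functors from GC and LC to C are faithful and preserve the connectives.

## 3. Transformations in C

**Lemma 3.** *Every transformation in GC or LC has the same components as a transformation in C.*

*Proof.* Let A_min be (A, ∅, C(A,I)) in GC. In LC let it be A equipped with ∅^⊥⊥ at every pole. Every map A → B of C is a morphism from A_min to any object over B.

Dinaturality along id_A: A_min → Â, for any object Â over A, shows that the components depend only on the underlying objects. Dinaturality along the maps A_min → B_min then gives dinaturality in C. ∎

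In C, distributivity identifies F naturally with the biproduct, over all resolutions, of the tensor product of the leaves of the resolution. Fix a resolution, with positive leaves P and negative leaves Q, and let α(l) be the atom of the leaf l. By transposition, the corresponding component of a transformation is the same thing as a natural transformation

φ_A : ⊗_{q∈Q} A_{α(q)} → ⊗_{p∈P} A_{α(p)}.

A linking λ on this resolution is an atom-preserving bijection Q → P, so it defines a symmetry σ_λ. For t ∈ Z_{|Q|}, let ⟦λ,t⟧ be the transformation with component σ_λ∘t on this resolution and 0 on all others. Put ⟦λ⟧ = ⟦λ,id⟧, and put ⟦θ⟧ = Σ_{λ∈θ} ⟦λ⟧ for a set θ of linkings.

A proof π denotes ⟦θ_π⟧. This follows by induction on π, because the &-rule is interpreted by a sum of two injections and the other rules are linear in each premise.

**Lemma 4.** *Every transformation τ of type F in C can be written uniquely as τ = Σ_λ ⟦λ,t_λ⟧, where λ ranges over all linkings on F.*

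*Proof.* It suffices to treat one component φ. Given objects (B_q)_{q∈Q}, let M_α be the biproduct of the B_q with α(q) = α. Write ι_q and π_q for the injections and projections. For each atom-preserving function f: P → Q, put

φ^f_B = (⊗_p π_{f(p)}) ∘ φ_M ∘ (⊗_q ι_q) : ⊗_q B_q → ⊗_p B_{f(p)}.

This is natural in each B_q separately.

If q is not in the image of f, naturality along the zero endomorphism of B_q gives φ^f = 0.

Suppose q has m ≥ 2 preimages. Suppress the other variables and write φ^f_B: B → B^{⊗m}. Let δ = ι₁+ι₂: B → B⊕B and h = π₁ ⊗ π₂^{⊗(m−1)}. Then h∘δ^{⊗m} = id, while h∘ι_j^{⊗m} = 0 for j = 1,2. By naturality,

φ^f_B = h ∘ φ^f_{B⊕B} ∘ δ = Σ_j h ∘ ι_j^{⊗m} ∘ φ^f_B = 0.

So φ^f = 0 unless f = λ⁻¹ for a linking λ. In that case put t_λ = σ_λ⁻¹∘φ^f.

Now take B_q = A_{α(q)}. Naturality along the codiagonals Σ_{α(q)=α} π_q: M_α → A_α gives φ_A = Σ_f φ^f = Σ_λ σ_λ∘t_λ.

For uniqueness, suppose φ = Σ_λ σ_λ∘t′_λ. Naturality of the t′_λ along the ι_q, together with π_{q′}ι_q = 0 for q′ ≠ q, gives φ^{λ⁻¹} = σ_λ∘t′_λ. ∎

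For t ∈ Zₙ and maps uᵢ: I → Aᵢ, naturality gives

t∘(u₁⊗⋯⊗uₙ) = t_I · (u₁⊗⋯⊗uₙ).  (1)

Thus t = t_I·id when all arguments are finite biproducts of copies of I. On such objects

τ = Σ_λ c_λ ⟦λ⟧, where c_λ = (t_λ)_I.

## 4. Two small poles

In Sections 4–6, τ is a transformation of MALL⁻ type F in LC, with coefficients c_λ as above. We do not assume here that C is unit-determined.

We test τ as follows. Choose a pole and, for each atom α, an object of C with a closed set U_α. The formulas of Section 2 assign a closed set U_v to each vertex v. Then

the constant K-tuple with entries τ belongs to U_r.  (2)

Indeed, we can extend the chosen data to objects of LC by using ∅^⊥⊥ at all other poles, and then apply Lemma 3.

**Lemma 5.** *For every valuation ρ, the sum of the c_λ over the linkings λ lying on ρ is 1.*

*Proof.* Take |K| = 1 and E = {1}. Interpret every atom by I, with the closed set {1} = {1}^⊥. Put g_l = 1 at each leaf l. For a vertex v with children x and y, put

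- g_v = g_x⊗g_y if v is multiplicative;
- g_v = (g_x,g_y) if v is a ⊕;
- g_v = (g_x,0) or (0,g_y), as selected by ρ, if v is a &.

By induction, g_v ∈ (U_v)^⊥. Hence ⟨τ,g_r⟩ = 1 by (2). Moreover ⟨⟦λ⟧,g_r⟩ is 1 if λ lies on ρ, and 0 otherwise. ∎

For the remaining tests, interpret every atom by the biproduct X of copies of I indexed by all links on F. Identify X* with X using the dual basis. The object at each vertex is then a biproduct of copies of I, so its maps to and from I are vectors over S.

For a linking λ, define vectors e_v^λ as follows. At a leaf of res(λ), take the basis vector of the link of λ containing that leaf. At any other leaf, take 0. Put e_v^λ = e_x^λ⊗e_y^λ at multiplicative vertices, and e_v^λ = (e_x^λ,e_y^λ) at additive vertices.

The scalar ⟨⟦λ′⟧,e_r^λ⟩ is 1 if λ′ has the same resolution as λ and links only leaves carrying the same basis vector. This happens exactly when λ′ = λ. Otherwise the scalar is 0. Hence

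⟨τ,e_r^λ⟩ = c_λ.  (3)

**Lemma 6.** *Each c_λ is 0 or 1. If c_λ = 1, then λ is acyclic.*

*Proof.* Take |K| = 2 and E = {(0,0),(1,1)}. Define subsets of S² by

Φ₋ = {(0,0)},  Φ₀ = E,  Φ₊ = S².

Then (Φ_a)^⊥ = Φ_{−a}. Order the signs by − < 0 < +. Let a⊗b be − if either argument is −, and max(a,b) otherwise. Dually, let a⅋b be + if either argument is +, and min(a,b) otherwise. The set of products Φ_a·Φ_b equals Φ_{a⊗b}.

Assign signs s(l) to the leaves of λ so that s(l′) = −s(l) for each link {l,l′} ∈ λ. Extend s to res(λ) using these two operations, giving each additive vertex the sign of its remaining child. Put q_v = (e_v^λ,e_v^λ), and

U_α = {f·q_l : l a leaf of λ labelled α, f ∈ Φ_{s(l)}}^⊥⊥.

We claim that, for each v ∈ res(λ),

⟨u,q_v⟩ ∈ Φ_{s(v)} for all u ∈ U_v; equivalently, Φ_{−s(v)}·q_v ⊆ (U_v)^⊥.

The second form shows that the first need only be checked on a set generating U_v. We argue by induction on v.

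- At a positive leaf l, a generator f·q_{l′} pairs with q_l to give f if l′ = l, and 0 otherwise.
- At a negative leaf, the second form holds by the definition of U_α, because linked leaves have the same q and opposite signs.
- At a ⊗, multiply the first forms for the two children.
- At a ⅋, tensor the second forms for the two children.
- At an additive vertex, q_v vanishes on the deleted child, so the first form is inherited from the other child.

By (2) and (3), we get (c_λ,c_λ) ∈ Φ_{s(r)}. Taking all signs to be 0 gives c_λ ∈ {0,1}.

Suppose that some switching of λ contains a cycle, and orient the cycle. Call a vertex v *ascending* if the cycle steps from the parent of v to v, *descending* if it steps from v to its parent, and *idle* otherwise. Give ascending, descending and idle leaves the signs −, + and 0 respectively. Linked leaves then have opposite signs.

We show by induction that ascending vertices have sign − and idle vertices have sign at most 0. An ascending internal vertex has one ascending child, and its other child, if any, is idle. So its sign is −. For an idle internal vertex there are two cases. If all its children are idle, its sign is at most 0. Otherwise the cycle uses both child edges, so the vertex is a ⊗ with an ascending child, and its sign is −.

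The root is idle, so s(r) ≤ 0. An internal vertex has sign 0 only if all its children do, and the cycle contains a link. Hence s(r) = −, and so c_λ = 0. ∎

Put **θ = {λ : c_λ = 1}**. By Lemmas 5 and 6, every member of θ is acyclic, and every valuation has a member of θ lying on it. We shall prove that θ is a net.

## 5. A sequentialisation lemma

A *family* is a partial function D from θ to the subsets of V. The notation "D,v" stands for the family λ ↦ D(λ) ∪ {v}, and **asserts that v ∉ D(λ) for every λ ∈ dom D**. We use two partial operations.

- D·D′ has domain dom D ∩ dom D′ and value D(λ) ∪ D′(λ). It is defined when all these unions are disjoint.
- D+D′ is the union of the two partial functions. It is defined when their domains are disjoint.

The *derivable* families are generated by the following rules. Here v is a vertex with the indicated connective, and x and y are its children.

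- **(ax)** For each link a, derive the family with domain {λ ∈ θ : a ∈ λ} and constant value a.
- **(⅋)** From D,x,y derive D,v.
- **(⊗)** From D,x and D′,y derive (D·D′),v.
- **(⊕)** From D,x, or from D,y, derive D,v.
- **(&)** From D,x and D′,y derive (D+D′),v.

An axiom *introduces* the two leaves of its link, and each other rule introduces v. Unlike in the sequent calculus, the two contexts in (&) are unrelated, and the division of the context in (⊗) may depend on λ.

For N ⊆ V, let ∂N be the set of vertices of N that have no parent in N. A *λ-subnet* is a set N ⊆ res(λ) that is closed under taking children in res(λ) and induces a connected subgraph of every switching of λ. It is determined by λ and ∂N. Call a family D *good* if, for each λ ∈ dom D, we have D(λ) = ∂N for a λ-subnet N.

**Lemma 7.** *Axioms are good. If the premises of a rule are good, then its conclusion is defined and good. For λ in the domain of the conclusion, its subnet is the disjoint union of {v} and the subnets of those premises whose domain contains λ.*

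*Proof.* The claim about axioms is clear.

In (&), membership of λ in the two domains implies x ∈ res(λ) and y ∈ res(λ) respectively. These conditions exclude each other, so the domains are disjoint.

In (⅋), (⊕) and (&), let N be the subnet of the relevant premise. A child of v lies in ∂N, so v ∉ N. In every switching, v is adjacent to a vertex of N. Thus N ∪ {v} is a subnet, and its boundary is ∂N with the children of v replaced by v.

In (⊗), let N and N′ be the two subnets. Neither contains v, since x ∈ ∂N and y ∈ ∂N′. If they met, any switching would contain a path from x to y inside N ∪ N′. With the edges x–v and v–y this would form a cycle, contradicting the acyclicity of λ. So N and N′ are disjoint. Then N ∪ N′ ∪ {v} is a subnet, and its boundary is the disjoint union of ∂N∖{x}, ∂N′∖{y} and {v}. ∎

In particular, each rule can be applied whenever its premises are derivable.

**Lemma 8.** *If the family with domain θ and constant value {r} is derivable, then θ is a net.*

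*Proof.* Fix a derivation tree with final node o, and let D_n be the family at the node n. For a valuation ρ, let n[ρ] be the part of the subderivation ending at n obtained by keeping, at each (&)-node introducing a vertex w, only the premise for ρ(w). Let V_n(ρ) be the set of vertices introduced in n[ρ]. By induction, Lemma 7 gives the following.

> (†) If λ ∈ dom D_n lies on ρ, then λ is in the domain at every node of n[ρ], no vertex is introduced twice in n[ρ], and V_n(ρ) is the λ-subnet with boundary D_n(λ).

For the (&) step, the premise whose domain contains λ has its distinguished child in res(λ). It is therefore the premise selected by ρ.

Given ρ, choose λ ∈ θ lying on ρ. By (†), V_o(ρ) = res(λ). The axiom links of o[ρ] belong to λ and cover its leaves, so they are exactly λ. Thus λ is determined by ρ, and we call it λ_ρ. Every linking lies on some valuation, so θ = {λ_ρ : ρ a valuation}.

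Let R_n = {ρ : n belongs to o[ρ]}. For ρ ∈ R_n, put

Δ_n(ρ) = D_n(λ_ρ) = ∂V_n(ρ).

We prove, proceeding from o towards the axioms, that *R_n is a nonempty subcube of the cube of valuations and Δ_n is constant on R_n*. This is clear for o. Assume it for n, and let v be the vertex introduced at n.

*Rules (⅋) and (⊕).* The premise has the same set of valuations, and its Δ is determined by Δ_n.

*Rule (&).* Apply (†) at o to some ρ ∈ R_n. It shows that no other node on the path from n to o introduces v. So the coordinate v is free in R_n, and the two premises receive the two halves of R_n. On each half, the Δ of the premise is Δ_n with v replaced by the corresponding child.

*Rule (⊗), with premises n′ and n″.* Here R_{n′} = R_{n″} = R_n, and

Δ_n∖{v} = (Δ_{n′}(ρ)∖{x}) ⊔ (Δ_{n″}(ρ)∖{y}).  (4)

Let ρ, ρ′ ∈ R_n differ only at the &-vertex w. The sets V_{n′}(ρ) and V_{n″}(ρ) are disjoint, so one of them, say V_{n″}(ρ), does not contain w. The construction of n″[ρ] then never consults ρ(w). Hence n″[ρ′] = n″[ρ], and so Δ_{n″}(ρ′) = Δ_{n″}(ρ). By (4), also Δ_{n′}(ρ′) = Δ_{n′}(ρ). Any two points of a subcube are joined by changes of one coordinate at a time, so both Δ_{n′} and Δ_{n″} are constant.

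Now label each node n by the sequent Δ_n. Every step becomes an instance of the corresponding sequent rule, so we obtain a proof π of F. A slice of a proof introduces each vertex at most once, so the slices of π are exactly the trees o[ρ]. Therefore θ_π = {λ_ρ : ρ a valuation} = θ. ∎

## 6. The pole of derivable families

Let

K = θ × ({∗} ⊔ (V×{0,1})).

We view a vector in S^K as a matrix with one row for each λ ∈ θ. A vector m ∈ {0,1}^K *codes* the family D if:

- for λ ∉ dom D, row λ is zero;
- for λ ∈ dom D, m(λ,∗) = 1, and the number of zeros among m(λ,v,0) and m(λ,v,1) is one if v ∈ D(λ) and none otherwise.

A vector codes at most one family. If m and m′ code D and D′, then mm′ codes D·D′ and m+m′ codes D+D′, whenever those families are defined.

Let **E be the set of all codes of derivable families**. Let μ_{v,j} ∈ {0,1}^K be the vector that vanishes exactly at the coordinates (λ,v,j), for λ ∈ θ. Multiplication by μ_{v,j} is idempotent and loses information. Having two such vectors for each vertex lets us recover it.

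**Lemma 9.** *Let m ∈ S^K, and let v₁,…,v_d be distinct vertices. The following are equivalent.*

1. *m·μ_{v₁,j₁}⋯μ_{v_d,j_d} ∈ E for all j₁,…,j_d ∈ {0,1}.*
2. *m codes a family D such that D,v₁,…,v_d is derivable.*

*Proof.* Condition 2 implies condition 1 by the definition of a code.

Assume condition 1. Let m⁰ and m¹ be the products with all jᵢ = 0 and with all jᵢ = 1 respectively. Each coordinate of m survives unchanged in m⁰ or in m¹, and the ∗-coordinates survive in both. So m is a 0–1 vector, and its rows with m(λ,∗) = 0 are zero.

Consider a row with m(λ,∗) = 1. The code m⁰ vanishes at (λ,vᵢ,0), so it equals 1 at (λ,vᵢ,1). Thus m(λ,vᵢ,1) = 1. Using m¹, we get m(λ,vᵢ,0) = 1 in the same way. At all other vertices, m agrees with m⁰. Hence m codes a family D whose values contain no vᵢ, and m⁰ codes D,v₁,…,v_d. This family is derivable because m⁰ ∈ E. ∎

**Proposition 10.** *θ is a net.*

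*Proof.* Interpret every atom by X. Let p_v be the K-tuple whose entries throughout row λ are e_v^λ. Put

U_α = {μ_{l,j}·p_l : l a leaf labelled α^⊥, j ∈ {0,1}}^⊥⊥.

We prove by induction on v that

μ_{v,j}·p_v ∈ (U_v)^⊥ for j = 0,1.  (5)

By Lemma 9, (5) is equivalent to the following statement:

for every u ∈ U_v, ⟨u,p_v⟩ codes a family D such that D,v is derivable.  (6)

By the same lemma, (5) already follows if (6) holds for all u in a set generating U_v.

*Leaves.* For a negative leaf, (5) holds by the definition of U_α. Let l be labelled α and l′ be labelled α^⊥. Row λ of ⟨p_{l′},p_l⟩ consists of ones if {l,l′} ∈ λ, and of zeros otherwise. So μ_{l,j}μ_{l′,j′}⟨p_{l′},p_l⟩ codes the axiom family of {l,l′}. This proves (5) for l.

For an internal vertex v with children x and y, let u ∈ U_x and u′ ∈ U_y. By (6), ⟨u,p_x⟩ and ⟨u′,p_y⟩ code families D and D′ such that D,x and D′,y are derivable.

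*Tensor.* By Lemma 7 and rule (⊗), the family (D·D′),v is defined and derivable. The vector ⟨u⊗u′,p_v⟩ = ⟨u,p_x⟩⟨u′,p_y⟩ codes D·D′. So (6) holds on generators.

*With.* By Lemma 7 and rule (&), the family (D+D′),v is defined and derivable. The vector ⟨(u,u′),p_v⟩ = ⟨u,p_x⟩+⟨u′,p_y⟩ codes D+D′. So (6) holds.

*Plus.* For a generator (u,0), the vector ⟨(u,0),p_v⟩ = ⟨u,p_x⟩ codes D, and D,v is derivable by rule (⊕). The generators (0,u′) are treated in the same way.

*Par.* Let z ∈ U_v. By (5) for x and y, we have μ_{x,i}μ_{y,j}⟨z,p_v⟩ ∈ E for all i and j. By Lemma 9, ⟨z,p_v⟩ codes a family D″ such that D″,x,y is derivable. Rule (⅋) gives (6).

This completes the induction. By (2), we may apply (6) at the root to the constant tuple τ. By (3), ⟨τ,p_r⟩ is the all-ones vector, which codes the family with domain θ and constant value ∅. Hence the family with domain θ and constant value {r} is derivable. Lemma 8 finishes the proof. ∎

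## 7. Proof of Theorem 1

**(a)⇒(d).** Let τ be a transformation in LC. By Lemmas 3 and 4, τ = Σ_λ ⟦λ,t_λ⟧. By Lemma 6 and Proposition 10, there is a net θ such that (t_λ)_I is 1 for λ ∈ θ and 0 otherwise. By (a), t_λ = id for λ ∈ θ and t_λ = 0 otherwise. Thus τ = ⟦θ⟧.

Every net defines a transformation in LC, since LC is *-autonomous with products. Distinct nets have distinct denotations, by the uniqueness in Lemma 4. This gives the stated bijection.

**(d)⇒(c)** is immediate.

**(a)⇒(b).** Let C₀ be the full subcategory of objects isomorphic to finite biproducts of copies of I. It is compact closed with finite biproducts. It is feebly fully complete by Lemma 4 and (1).

A transformation τ = Σ_λ ⟦λ,t_λ⟧ of MLL⁻ type in GC restricts to the transformation Σ_λ c_λ⟦λ⟧ in GC₀. By Theorem SS, this restriction is ⟦λ₀⟧ for an MLL⁻ net {λ₀}. Uniqueness in Lemma 4, applied to C₀, gives c_{λ₀} = 1 and c_λ = 0 for λ ≠ λ₀. By (a), τ = ⟦λ₀⟧.

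**(b)⇒(a) and (c)⇒(a).** Suppose that t ∈ Zₙ satisfies t_I ∈ {0,1} but t ∉ {0,id}. Replacing t by t⊗id if necessary, we may assume n ≥ 2. Let σ be the symmetry of a nontrivial permutation of n factors. Define a natural endomorphism φ of A^{⊗n} by

φ = t if t_I = 1,  φ = id + σ∘t if t_I = 0.

By (1), φ fixes every u₁⊗⋯⊗uₙ. Such tensors generate the closed sets of A^{⊗n} in LC, so φ is a morphism of LC. For the same reason, φ preserves values in GC.

It remains to check covalues. A map z: A^{⊗n} → I is a covalue exactly when z∘h is a covalue of A for every h = u₁⊗⋯⊗id_A⊗⋯⊗uₙ, where the uᵢ are values and id_A is in any position. Let t′ be the corresponding component of t at (I,…,A,…,I). For any z, naturality along the uᵢ and then along z∘h: A → I gives

z∘t∘h = z∘h∘t′ = t_I·(z∘h).

Applying this to z or to z∘σ gives z∘φ∘h = z∘h. So φ is also a morphism of GC.

By transposition, φ gives a transformation of type (α^{⊗n})^⊥ ⅋ α^{⊗n} in both categories. One of its coefficients in Lemma 4 is t ∉ {0,id}, so it is not the denotation of a proof. ∎

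**Proposition 11.** *Feeble full completeness implies that C is unit-determined. The converse is false.*

*Proof.* Each t ∈ Zₙ is a transformation of a type with n distinct atoms and a single linking. Feeble full completeness therefore gives t = s·id for a scalar s, and necessarily s = t_I.

For the converse, let M = {0,1,2}, with addition truncated at 2. Form the ℤ/2-graded commutative semiring with even part ℕ and odd part M, where ℕ acts on M by repeated addition and M·M = 0.

Let the objects of C be finite sets whose elements are labelled even or odd. Its maps are matrices with entries in ℕ between elements of equal parity, and entries in M between elements of opposite parity. The tensor product is the cartesian product, with parities added, and the Kronecker product on maps. Objects are self-dual, and disjoint unions are biproducts. So C is compact closed with finite biproducts, and S = ℕ.

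Let J be the odd singleton. Any t ∈ Zₙ is determined by its components at tuples of copies of I and J, and these are natural numbers. Naturality along the map I → J with entry 1 ∈ M shows that they all have the same image in M. The elements 0 and 1 of M have unique preimages in ℕ. Hence C is unit-determined.

On the other hand, 2m = 3m for all m ∈ M. So multiplying even elements by 2 and odd elements by 3 is a natural endomorphism of the identity functor. It is not a scalar multiple of the identity, so C is not feebly fully complete. ∎

## 8. Proof of Theorem 2

Pagani [15] and Tranquilli [20] showed that hypercoherent correctness alone is weaker than sequentialisability in the presence of Mix. The example below has connected slices and survives double glueing.

### The example

For i ∈ {1,2} and b ∈ {0,1}, take distinct atoms α_{ib} and put

- P_{ib} = (α_{ib} & α_{ib}) ⊕ α_{ib};
- W_i = (α_{i0}^⊥ ⊗ α_{i1}^⊥) & (α_{i0}^⊥ ⊗ α_{i1}^⊥);
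- T = W₁⊗W₂, Q = P₁₀⅋P₁₁⅋P₂₀⅋P₂₁, and F = T⅋Q.

A valuation (w,u) consists of a bit w_i for each W_i and a bit u_{ib} for the & in each P_{ib}. Every resolution of F carries exactly one linking. Call P_{ib} *open* in a linking if its left summand is chosen, and *closed* otherwise. Let λ(w,u;H) be the linking lying on (w,u) in which exactly the P_{ib} with (i,b) ∈ H are closed. Define

H(w,u) = {(i,b) : w_i ≠ b, u_{i,1−b} = 1, and u_{3−i,0} = u_{3−i,1} = 0},

Θ = {λ(w,u;H(w,u)) : (w,u) a valuation}.

The set H(w,u) has at most one element. If that element is (i,b), then changing u_{ib} does not change H(w,u). Hence λ(w,u;H(w,u)) is the only member of Θ lying on (w,u).

**Θ is not a net.** Suppose Θ = θ_π. By invertibility of ⅋, we may take π to be a proof of ⊢ T, P₁₀, P₁₁, P₂₀, P₂₁. Each P_{ib} is open in some members of Θ and closed in others, so the last rule is not a ⊕-rule. It therefore introduces T, and the atoms force P_{i0} and P_{i1} into the premise containing W_i.

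It follows that the i = 1 half of any member of Θ, combined with the i = 2 half of any other, is again in Θ. Combine a member in which P₁₁ is closed with a member in which P₂₀ is open and u₂₀ = 1. The result is not in Θ, by the definition of H. This is a contradiction.

**Two kinds of nets that agree with Θ in part.** For a fixed ū ∈ {0,1}⁴, and for a fixed pair (i,b), put

Θ_ū = {λ(w,u;H(w,ū)) : (w,u) a valuation},

Θ_{ib} = {λ(w,u;H(w[i:=b],u)) : (w,u) a valuation}.

Here w[i:=b] is w with w_i replaced by b. The sets Θ_ū and Θ have the same members lying on valuations of the form (w,ū). The sets Θ_{ib} and Θ have the same members with w_i = b.

Both are nets. We describe proofs from the conclusion upwards, after the ⅋-rules. To *open* P_{ib} is to apply the left ⊕-rule and then the &-rule, which branches on u_{ib}. To *close* it is to apply the right ⊕-rule.

For Θ_ū, split T and apply the &-rule to W_i in each premise. Whether (i,b) ∈ H(w,ū) depends only on w_i, so we can open or close each P_{ib} accordingly. Finish with ⊗-rules and axioms.

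For Θ_{ib}, by symmetry take (i,b) = (1,0). The formula P₁₀ is never closed, so open it.

- If u₁₀ = 1, neither P₂₀ nor P₂₁ is closed, so open both. Close P₁₁ if u₂₀ = u₂₁ = 0, and open it otherwise. Then split T.
- If u₁₀ = 0, open P₁₁ and split T. In the second premise, apply the &-rule to W₂ and open P_{2,w₂}. Close P_{2,1−w₂} if u_{2,w₂} = 1 and u₁₁ = 0, and open it otherwise.

In both cases, finish with the remaining &-rules, ⊗-rules and axioms.

### Θ defines a transformation in G(HCoh)

A hypercoherence [7] is a set, called its web, with a collection of nonempty finite *coherent* subsets that includes the singletons. The forgetful functor from HCoh to the category Rel of sets and relations is faithful and preserves the connectives. We use the following parts of the definition.

1. Maps 1 → A are *cliques*: subsets of the web all of whose nonempty finite subsets are coherent. Maps A → ⊥ are cliques of A^⊥. A finite set with at least two elements is coherent in A^⊥ exactly when it is not coherent in A.
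2. A set is coherent in A⊗B exactly when both its projections are coherent. By duality, a finite set is coherent in A⅋B whenever its projection to A is coherent and has at least two elements.
3. A finite set meeting both summands of A&B is coherent.

Interpret the atoms by arbitrary objects of G(HCoh), and let ⟦Θ⟧ be the relation defined in Section 3. Each point of the web of T has two bits (w₁,w₂). By facts 2 and 3,

(‡) a finite subset of the web of T on which neither bit is constant is coherent.

**⟦Θ⟧ is a clique.** Let s be a nonempty finite subset of ⟦Θ⟧. If some w_i has a constant value b on s, then s ⊆ ⟦Θ_{ib}⟧. That relation denotes a proof and so is a clique, which makes s coherent. Otherwise s is coherent by (‡) and fact 2.

**⟦Θ⟧ is a value of T⅋Q.** We must show that composing it with any covalue of T gives a value of Q, and that composing it with any covalue of Q gives a value of T.

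Let z be a covalue of T. It is a clique of T^⊥. By (‡) and fact 1, some bit w_i has a constant value b on z. So ⟦Θ⟧ and ⟦Θ_{ib}⟧ have the same composite with z. This composite is a value, because Θ_{ib} is a net.

Let y be a covalue of Q. It is a product of covalues y_{ib} of the P_{ib}. The restriction of y_{ib} to α_{ib}&α_{ib} is a covalue of that product. It therefore factors through a projection, and so is contained in one summand, say the one numbered ū_{ib}. Only linkings lying on valuations (w,ū) contribute to the composite with y. So ⟦Θ⟧ and ⟦Θ_ū⟧ have the same composite with y. This composite is a value, because Θ_ū is a net.

Thus every component of ⟦Θ⟧ is a morphism of G(HCoh). The family is dinatural in Rel, and hence in G(HCoh) by faithfulness.

Finally, every set underlies some object of G(HCoh). If ⟦Θ⟧ were the denotation of a proof π, we would have ⟦Θ⟧ = ⟦θ_π⟧ in Rel. Lemma 4 would give Θ = θ_π, which we have excluded. ∎

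## 9. Scope

Like Theorem SS, Theorem 1 concerns unit-free formulas. This restriction is needed for LC: since e·e = e for every 0–1 vector e, the identity of I is a morphism ⊥ → ⊥⊗⊥, and no proof has that type. We do not treat Mix or the exponentials.

The proof uses poles of arities 1, 2 and |θ|(2|V|+1). We do not know whether a bound on the arity that is independent of the formula would suffice.
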